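# A counting proof of the Dougall–Sharp amenability criterion for Anosov flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dougall and Sharp proved that closed orbits of an Anosov flow grow at the same rate in a transitive regular cover as in its maximal abelian subcover if and only if the deck group is amenable. We give a short proof by counting paths in a finite graph. It uses no transfer operators, pressure, equilibrium states or Patterson–Sullivan measures, and no previous result about abelian covers. It also gives a version of the theorem for every normal subgroup of the deck group.

## 1. Introduction

Let $\phi$ be a transitive Anosov flow on a compact Riemannian manifold $M$, and let $X\to M$ be a regular cover with deck group $G$. Assume that the lifted flow, also written $\phi$, is transitive. Fix a nonempty, relatively compact open set $W\subset X$. Let $P(T)$ be the number of closed orbits in $X$ that meet $W$ and have period at most $T$, and put
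$$h(X)=\limsup_{T\to\infty}\frac1T\log P(T).$$
The proof below shows that this does not depend on $W$. Counting multiply traversed orbits changes $P(T)$ only by a factor $O(T)$, so we count prime orbits. Write $X^{\rm ab}=X/[G,G]$.

**Theorem 1** (Dougall–Sharp [DS21, Theorem 1.1]). *We have $h(X)=h(X^{\rm ab})$ if and only if $G$ is amenable.*

### Previous work

The prototype is Kesten's theorem on symmetric random walks [K59a, K59b]. For geodesic flows the result is due to Roblin [R05] and Dougall–Sharp [DS16], the latter building on Stadlbauer [St13]. The only proof of Theorem 1 that I know of is that of [DS21], corrected in [DS24a]. It has three parts.

- For amenable $G$, a series is modified so that it diverges at its critical parameter. A limit gives a family of conformal measures, to which Roblin's averaging trick is applied.
- For non-amenable $G$, Sharp's theory of abelian covers [Sh93] identifies $h(X^{\rm ab})$ with a pressure. The gap then comes from the theorem of Stadlbauer [St13] and Jaerisch [J15] on group-extended transfer operators.
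- The passage between flows and shifts uses Bowen's coding, the Bowen–Manning counting lemma, and pressure estimates on the boundaries of the Markov sections.

For random walks, Dougall and Sharp later gave an easier proof [DS24b]. It still uses the modified series and the theory of the abelian case. Gap theorems in related settings appear in [CDST, D21, JRS].

### What is new

We prove the following stronger statement.

**Theorem 2.** *Let $H$ be a normal subgroup of $G$.*

*(a) If $H$ is amenable, then $h(X)=h(X/[H,H])$.*

*(b) If $H$ is not amenable, then $h(X)<h(X/H)$.*

If $H$ is not amenable then neither is $[H,H]$, because $H/[H,H]$ is abelian. Applying (b) to $[H,H]$, which is normal in $G$, we obtain
$$h(X)=h(X/[H,H])\iff H\text{ is amenable}.$$
Theorem 1 is the case $H=G$. I have not found the case where $X/H$ is noncompact in the literature. The weak mixing assumed in [DS21] is not needed.

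The main new step is the proof of (b), in Section 4. It compares the two covers directly, by inserting short cycles into closed paths, and never computes either growth rate. This replaces both the Stadlbauer–Jaerisch theorem and Sharp's theory. For (a) we keep Roblin's trick in the form used in [DS21], but apply it to a single convergent series, so no limiting measure is needed. The passage to graphs uses only bounds with polynomial losses.

Besides elementary properties of amenable groups, we quote three classical facts: Kesten's norm criterion, Bowen's coding and expansivity. Each is stated where it is used.

Two further ideas are borrowed. Abért, Glasner and Virág [AGV14, AGV16] proved Kesten-type theorems by modifying short cycles in closed walks. The use of level sets of a convolution power in Lemma 5 follows Thom [T15].

## 2. Labelled graphs

Let $\Gamma$ be a finite directed graph with at least one edge, whose edges are labelled by elements of a countable group $G$ with identity $1$. For a path $w$, let $|w|$ be its number of edges and $\psi(w)$ the ordered product of its labels. Assume:

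**(G1)** For all vertices $i,j$ and all $g\in G$, some path from $i$ to $j$ has label $g$.

**(G2)** Each path has a *length* $\ell(w)$, and for some constant $C\ge1$,
$$C^{-1}|w|\le \ell(w)\le C|w|,\qquad \ell(u)+\ell(v)-C\le \ell(uv)\le \ell(u)+\ell(v).$$

Fix a vertex $o$. A *loop* is a path from $o$ to $o$, possibly empty. For a subset $A\subset G$ and a subgroup $N\le G$, put
$$Z_s(A)=\sum_{\text{loops }w:\ \psi(w)\in A}e^{-s\ell(w)},\qquad \delta(N)=\inf\{s\in\mathbb R: Z_s(N)<\infty\}.$$
We omit braces around singletons. By (G1) there are infinitely many loops with label $1$. Hence $0\le\delta(1)\le\delta(N)<\infty$, and
$$\delta(N)=\limsup_{T\to\infty}\frac1T\log\#\{\text{loops }w:\psi(w)\in N,\ \ell(w)\le T\}.\tag{1}$$

Sections 3 and 4 prove Theorem 2 for $\delta$. Section 5 constructs a graph with $\delta(N)=h(X/N)$ for all normal $N$.

## 3. Amenable subgroups

**Proposition 3.** *If $H\le G$ is amenable, then $\delta([H,H])=\delta(1)$.*

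*Proof.* Fix $s>\delta(1)$ and put $U(g)=Z_s(g^{-1})$, which is positive by (G1). For fixed $n$, the concatenation $aw$ of two loops with $|a|=n$ determines $a$ and $w$. Since $\ell(aw)\le\ell(a)+\ell(w)$, this gives
$$\sum_{\text{loops }a:\ |a|=n}e^{-s\ell(a)}\,U(g\psi(a))\le U(g)\qquad(g\in G).\tag{2}$$

Every $k\in G$ is the label of a loop, so a single term of (2) gives $U(gk)\le C_kU(g)$, with $C_k$ independent of $g$. Taking $g=1$ shows that $U$ is finite. Using both $k$ and $k^{-1}$ shows that $\log\bigl(U(gk)/U(g)\bigr)$ is bounded in $g$.

Let $\mathfrak m$ be a right-invariant mean on $H$, and define
$$\chi(k)=\mathfrak m\Bigl(g\mapsto\log\frac{U(gk)}{U(g)}\Bigr)\qquad(k\in H).$$
Invariance of $\mathfrak m$ and the identity
$$\frac{U(gkk')}{U(g)}=\frac{U(gkk')}{U(gk)}\cdot\frac{U(gk)}{U(g)}$$
give $\chi(kk')=\chi(k')+\chi(k)$. So $\chi$ vanishes on $[H,H]$. Since $x\ge1+\log x$, the function $g\mapsto U(gk)/U(g)$ has mean at least $1$ whenever $k\in[H,H]$.

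Divide the finite sum (2) by $U(g)$, keep the terms with $\psi(a)\in[H,H]$, and apply $\mathfrak m$. We get
$$\sum_{|a|=n,\ \psi(a)\in[H,H]}e^{-s\ell(a)}\le1\qquad\text{for every }n.$$
Thus $Z_{s+\eta}([H,H])\le\sum_n e^{-\eta n/C}<\infty$ for all $\eta>0$. Hence $\delta([H,H])\le s$ for every $s>\delta(1)$. ∎

## 4. Non-amenable subgroups

**Proposition 4.** *If $N$ is a non-amenable normal subgroup of $G$, then $\delta(1)<\delta(N)$.*

The difficulty is that the weight $e^{-s\ell}$ is multiplicative only up to a constant, and losing that constant at every step would destroy the gap. We will lose it only when a cycle is inserted. Each insertion will also gain a factor $\varepsilon$, which we may choose as small as we like.

Let $\lambda$ be the left regular representation on $\ell^2(G)$. For a finite set $F\subset G$, put $A_F=\sum_{f\in F}\lambda(f)$.

**Kesten's criterion** [K59b]. *If $N\le G$ is not amenable, then $\|A_S\|<|S|$ for some finite $S\subset N$.*

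We recall the reason. The norm can be computed on $\ell^2(N)$, since $\ell^2(G)$ is a direct sum of copies of it. Suppose that $\|A_S\|=|S|$ for all finite $S\subset N$ containing $1$. Expanding $\|A_S\xi\|^2$ gives unit vectors $\xi$ that $S$ moves arbitrarily little. The probability measures $|\xi|^2$ then accumulate at an invariant mean on $N$.

**Lemma 5.** *Let $N\le G$ be non-amenable and let $\varepsilon>0$. There are a nonempty finite set $F\subset N$, a number $R$, and loops $b_f$ $(f\in F)$, all with the same number of edges, such that*
$$\psi(b_f)=f,\qquad R\le\ell(b_f)<R+1,\qquad \|A_F\|\le\varepsilon|F|.$$

*Proof.* Take $S$ from Kesten's criterion, let $\mu$ be the uniform probability on $S$, and put $\rho=\|A_S\|/|S|<1$. By concatenating fixed loops with labels in $S$, choose for each $g$ in the support of $\mu^{*n}$ a loop $b_g$ with label $g$ and $O(n)$ edges. Sort these elements $g$ by the three integers
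$$|b_g|,\qquad\lfloor\ell(b_g)\rfloor,\qquad\lfloor\log_2\mu^{*n}(g)\rfloor .$$
Each takes $O(n)$ values. So some class $F$ has $\mu^{*n}(F)\ge c\,n^{-3}$, with $c>0$ independent of $n$.

On $F$ the values of $\mu^{*n}$ differ by a factor at most $2$, so they are all at least $c\,n^{-3}/(2|F|)$. The norm of an operator with nonnegative matrix entries is monotone in those entries. Therefore
$$\frac{\|A_F\|}{|F|}\le\frac{2n^3}{c}\,\Bigl\|\sum_g\mu^{*n}(g)\lambda(g)\Bigr\|\le\frac{2n^3}{c}\rho^n,$$
which is at most $\varepsilon$ for large $n$. ∎

*Proof of Proposition 4.*

**Special cycles.** Use (G1) to visit all the vertices in turn by paths with label $1$. This gives a nonempty loop $z$ which, for each vertex $i$, splits at $i$ as $z=q_ip_i$ with $\psi(q_i)=\psi(p_i)=1$. Put
$$h=\delta(N),\qquad D=C|z|+4C+1,\qquad \kappa=e^{(h+1)D}.$$
Now apply Lemma 5 with $\varepsilon=1/(4\kappa^2)$.

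Call the closed paths $p_ib_fq_i$ $(f\in F)$ the *special cycles* at $i$. At each vertex there is exactly one with each label $f\in F$. All special cycles have the same number $L\ge1$ of edges.

By (G2), inserting a special cycle into a path changes its length by an amount in $[R-D,R+D]$. So for $|s-h|\le1$,
$$\text{each insertion multiplies }e^{-s\ell}\text{ by a factor in }[\kappa^{-1}e^{-sR},\ \kappa e^{-sR}].\tag{3}$$

**Skeletons.** Cut a loop $w$, starting from the left, into *blocks* of $L$ edges and a remainder of fewer than $L$ edges, possibly empty. Delete all blocks that are special cycles. The result is a loop $v$, the *skeleton* of $w$. Its blocks are the surviving blocks of $w$, so none of them is special. Since $F\subset N$ and $N$ is normal, $\psi(w)\in N$ if and only if $\psi(v)\in N$.

A skeleton $v$ has $n(v)=\lfloor|v|/L\rfloor+1$ *slots*: one before each block and one before the remainder. The loops with skeleton $v$ are obtained, each exactly once, by inserting into every slot a finite, possibly empty, string of special cycles at the vertex of that slot.

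**Counting.** Fix a skeleton $v$ with $\psi(v)\in N$. Fix also the number of cycles to be inserted in each slot, and let $k$ be their total. This leaves $|F|^k$ loops. Their labels lie in $N$ and have the form
$$g_0f_1g_1\cdots f_kg_k,\qquad(f_1,\dots,f_k)\in F^k,$$
with $g_0,\dots,g_k$ fixed. The number of these loops with label $1$ is a diagonal matrix entry of
$$\lambda(g_0)A_F\lambda(g_1)\cdots A_F\lambda(g_k),$$
so it is at most $(\varepsilon|F|)^k$.

Put $x_s=|F|e^{-sR}/\kappa$, so that $\varepsilon|F|\,\kappa e^{-sR}=x_s/4$. Let $\Phi(x)=\sum_{k\ge0}x^k\in[1,\infty]$. Apply (3) and sum over the numbers of inserted cycles. For $s,t\in[h-1,h+1]$ we obtain
$$Z_s(N)\ge\sum_ve^{-s\ell(v)}\Phi(x_s)^{n(v)},\qquad Z_t(1)\le\sum_ve^{-t\ell(v)}\Phi(x_t/4)^{n(v)},\tag{4}$$
where both sums run over the skeletons with label in $N$.

**The gap.** Let $y=x_h/3>0$. Choose $t<h<s$ in $[h-1,h+1]$, so close to $h$ that
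$$x_t/4\le y,\qquad x_s\ge2y,\qquad e^{(s-t)CL}\le1+y.$$
We have $\ell(v)\le CL\,n(v)$, and
$$(1+y)\Phi(y)=1+2y+2y^2+\cdots\le\Phi(2y).$$
Hence (4) gives
$$Z_t(1)\le\sum_ve^{-s\ell(v)}\bigl((1+y)\Phi(y)\bigr)^{n(v)}\le\sum_ve^{-s\ell(v)}\Phi(2y)^{n(v)}\le Z_s(N)<\infty.$$
Thus $\delta(1)\le t<\delta(N)$. ∎

With $\ell(w)=|w|$, Propositions 3 and 4 also prove the analogue of Theorem 1 for group extensions of subshifts of finite type [DS21, Theorem 1.3].

## 5. From the flow to a graph

**Proposition 6.** *There is a labelled graph satisfying (G1) and (G2) such that $h(X/N)=\delta(N)$ for every normal subgroup $N$ of $G$, whichever open set is used to define $h(X/N)$.*

We use two facts about the flow on the compact manifold $M$.

**Bowen's coding** ([B73]; see also [PP90]). *There are a finite strongly connected directed graph $\Gamma$, with shift $\sigma$ on its space $\Sigma$ of bi-infinite edge paths, a Hölder function $r:\Sigma\to(0,\infty)$, and a continuous surjection*
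$$\theta:\ \Sigma^r=\{(x,t):0\le t\le r(x)\}\big/\bigl((x,r(x))\sim(\sigma x,0)\bigr)\longrightarrow M$$
*that carries the suspension flow to $\phi$. The fibres of $\theta$ have bounded cardinality, and the points that are alone in their fibre are dense in $\Sigma^r$.*

The latter points include those whose orbits avoid the boundaries of the Markov rectangles.

**Expansivity** ([B73, Corollary 1.6]; see also [BW72]). *For each $\eta>0$ there is $\alpha>0$ with the following property. If $a:\mathbb R\to\mathbb R$ is continuous, $a(0)=0$, and $d(\phi^ty,\phi^{a(t)}y')<\alpha$ for all $t$, then $y'=\phi^\tau y$ for some $|\tau|<\eta$.*

Taking $\eta$ and $\alpha$ small, we get the same statement on $X$ with the lifted metric, because distinct lifts of a point are uniformly far apart. Fix such an $\alpha$.

*Proof of Proposition 6.*

**Labels.** Since $\Sigma$ is compact and totally disconnected, $x\mapsto\theta(x,0)$ has a continuous lift $\pi:\Sigma\to X$. The equation
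$$\phi^{r(x)}\pi(x)=\psi(x)\,\pi(\sigma x)$$
defines a locally constant function $\psi:\Sigma\to G$. After replacing $\Gamma$ by a higher block graph, we may assume that $\psi(x)$ depends only on the edge $x_0$. This labels the edges.

The cover $X/N\to M$ is also regular and transitive, and projecting $\pi$ to it gives the labels $\psi$ modulo $N$. So it suffices to prove (G1), (G2) and $h(X)=\delta(1)$.

**Lengths.** Write $r_n=\sum_{j=0}^{n-1}r\circ\sigma^j$, and put
$$\ell(w)=\max\{r_{|w|}(x):x_0\cdots x_{|w|-1}=w\}.$$
Since $r$ is Hölder, there are $c_0>0$ and $0<\beta<1$ such that
$$\sum_{j=0}^n|r(\sigma^jx)-r(\sigma^jx')|\le c_0\beta^m\quad\text{whenever }x,x'\text{ agree on }[-m,n+m].\tag{5}$$
The case $m=0$ shows that all the sums in the definition of $\ell(w)$ are within $c_0$ of each other. This gives (G2).

**The lifted coding.** Let $\tilde\Gamma$ have vertices $(i,g)$, with an edge from $(i,g)$ to $(j,g\psi(b))$ for each edge $b$ of $\Gamma$ from $i$ to $j$. Its space of bi-infinite paths is $\tilde\Sigma=\Sigma\times G$. We lift $r$ and $\ell$ to it. The formula
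$$\Theta(x,g,t)=g\,\phi^t\pi(x)$$
defines a continuous surjection $\Theta:\tilde\Sigma^r\to X$ that carries the suspension flow to $\phi$. Each fibre of $\Theta$ projects bijectively onto a fibre of $\theta$. For $\omega\in\tilde\Sigma$, write $y_\omega=\Theta(\omega,0)$.

The compact piece of $\tilde\Sigma^r$ with coordinate $g$ is mapped onto $gK$, where $K\subset X$ is a fixed compact set. Any compact subset of $X$ meets only finitely many of the sets $gK$. In particular, $\Theta$ is a closed map.

**Proof of (G1).** We must show that $\tilde\Gamma$ is strongly connected. For a vertex $a$ of $\tilde\Gamma$, the open set
$$O_a=\{(\omega,t):\omega_0\text{ starts at }a,\ 0<t<r(\omega)\}$$
contains a point that is alone in its fibre. So $V_a=X\setminus\Theta(\tilde\Sigma^r\setminus O_a)$ is open and nonempty, and $\Theta^{-1}V_a\subset O_a$.

A dense orbit in $X$ has forward or backward limit set equal to $X$. Indeed, compact orbit arcs are nowhere dense, so the two limit sets cover $X$, and one of these closed invariant sets contains the orbit. Hence, for any vertices $a,a'$, some orbit visits $V_a$ and later $V_{a'}$. Lifting it through $\Theta$ gives a path from $a$ to $a'$.

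It remains to compare $P(T)$ with the number $Q(T)$ of closed paths in $\tilde\Gamma$ at $(o,1)$ of length at most $T$. By (1), $Q$ has growth rate $\delta(1)$. Below, $T\ge1$ and constants do not depend on $T$.

**From paths to orbits.** As $\Theta^{-1}W$ is open and nonempty, there is a finite path $u$ in $\tilde\Gamma$ such that every bi-infinite path containing $u$ codes an orbit meeting $W$. By (G1) we may extend $u$ to a nonempty closed path at $(o,1)$. For each $w$ counted by $Q(T)$, the periodic sequence $(wu)^\infty$ codes a closed orbit $\gamma$ that meets $W$ and has period at most $T+\ell(u)$.

Given $\gamma$, mark $O(T)$ points on it at time intervals less than $\min r$. If $y_\omega\in\gamma$, then $\Theta(\omega,t)$ is a marked point for some $0\le t<\min r$. The fibres of $\Theta$ are bounded, so there are $O(T)$ such sequences $\omega$. Finally, $w$ is determined by $(wu)^\infty$ and the number $|w|\le CT$. Hence, for some $c$,
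$$Q(T)\le c\,T^2P(T+c).\tag{6}$$

**From orbits to paths.** Choose $\eta>0$ such that points move less than $\alpha/2$ in time at most $\eta$. Choose $m$ such that, for every $n\ge0$, if $\omega,\omega'\in\tilde\Sigma$ agree on $[-m,n+m]$, then
$$d(\phi^ty_\omega,\phi^ty_{\omega'})<\alpha/2\qquad\text{for }0\le t\le r_{n+1}(\omega).\tag{7}$$
Such an $m$ exists. For $0\le j\le n$, the two orbits pass through $y_{\sigma^j\omega}$ and $y_{\sigma^j\omega'}$ at times that are uniformly close, by (5). These points are uniformly close too, because $\pi$ is uniformly continuous and $G$ acts by isometries. The flow is uniformly continuous over the bounded times in between.

Let $\gamma$ be counted by $P(T)$ and have period $\tau$. Choose $\omega$ and $0\le t_0<r(\omega)$ with $\Theta(\omega,t_0)\in\gamma\cap W$. Define $n$ by $r_n(\omega)\le t_0+\tau<r_{n+1}(\omega)$, and assign to $\gamma$ the path
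$$u_\gamma=\omega_{-m}\cdots\omega_{n+m},$$
which has length at most $T+O(1)$.

The orbit of $y_\omega$ is in $W$ at times $t_0$ and $t_0+\tau$, and $W$ meets only finitely many sets $gK$. So $\omega_0$ and $\omega_n$, and hence the endpoints of $u_\gamma$, lie in finite sets independent of $\gamma$. Joining these endpoints to $(o,1)$ by fixed paths shows that there are at most $c\,Q(T+c)$ possibilities for $u_\gamma$.

Suppose that $u_\gamma=u_{\gamma'}$ and that the periods satisfy $|\tau-\tau'|\le\eta$. By (7) and the choice of $\eta$,
$$d\bigl(\phi^ty_\omega,\ \phi^{t\tau'/\tau}y_{\omega'}\bigr)<\alpha$$
for $0\le t\le\tau$, and hence for all $t$ by periodicity. Expansivity gives $\gamma=\gamma'$. So each path is assigned to at most $T/\eta+1$ orbits. After increasing $c$,
$$P(T)\le c\,T\,Q(T+c).\tag{8}$$

By (6) and (8), $h(X)=\delta(1)$ for every choice of $W$. ∎

Propositions 3 and 6 give Theorem 2(a), and Propositions 4 and 6 give Theorem 2(b). Theorem 1 follows as explained in the introduction. ∎
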